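\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Cin{\operatorname{Cin}}
\newcommand\Ci{\operatorname{Ci}}
\newcommand\kk{\langle\kappa\rangle}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[On the uniform norm of the generalized Fourier kernel]{On the uniform norm of the $(\kappa,a)$-generalized Fourier kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_{\kappa,a}$ be the kernel of the $(\kappa,a)$-generalized Fourier transform in $\mathbb{R}^d$. For $d\ge3$, every root system and every multiplicity $\kappa\ge0$, we prove that $\|B_{\kappa,a}\|_\infty=1$ if and only if $0<a\le1$ or $a=2$. This equality was known for $\frac2a\in\mathbb{N}$. For $d=2$ and $0<a\le1$, the condition $\frac2a\in\mathbb{N}$ can be dropped if $\kk\ge1/(2\lfloor1/a\rfloor)$, but it is necessary if $\kk$ is small enough. For $d=1$ and $0<a\le1$, the equality holds exactly when $\kk\ge\kappa_0(a)$, where $\kappa_0(a)<\frac12$ and $\kappa_0(a)=\frac12-\frac a6+o(a)$ as $a\to0$.

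We also give a necessary and sufficient condition for the kernel to be bounded when $d\ge2$ and $0<a<2$.
\end{abstract}

\maketitle

\section{Introduction}

Up to a constant factor, the Fourier transform in $\mathbb{R}^d$ is the operator $\exp\bigl(\frac{i\pi}{4}(\Delta-|x|^2)\bigr)$. Replacing $\Delta$ by the Dunkl Laplacian $\Delta_\kappa$ gives the Dunkl transform. Here $\Delta_\kappa$ is attached to a root system $\Omega\subset\mathbb{R}^d$, the group $G$ generated by the reflections $s_\alpha$, $\alpha\in\Omega$, and a $G$-invariant function $\kappa\colon\Omega\to[0,\infty)$; see \cite{DX}. Ben Sa\"{\i}d, Kobayashi, and {\O}rsted \cite{SKO} added a parameter $a>0$ and introduced the $(\kappa,a)$-generalized Fourier transform
\[
\mathcal{F}_{\kappa,a}=\exp\Bigl(\frac{i\pi}{2}(\lambda+1)\Bigr)\exp\Bigl(\frac{i\pi}{2a}\bigl(|x|^{2-a}\Delta_\kappa-|x|^a\bigr)\Bigr).
\]
Here and below
\[
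\kk=\frac12\sum_{\alpha\in\Omega}\kappa(\alpha),\qquad \eta=\kk+\frac{d-2}{2},\qquad R=\frac2a,\qquad \lambda=R\eta>-1 .
\]
This operator is unitary in $L^2(\mathbb{R}^d,d\mu_{\kappa,a})$, where $d\mu_{\kappa,a}$ is a constant multiple of the measure $|x|^{a-2}\prod_{\alpha\in\Omega}|\langle\alpha,x\rangle|^{\kappa(\alpha)}\,dx$. It has the form
\[
\mathcal{F}_{\kappa,a}(f)(y)=\int_{\mathbb{R}^d}B_{\kappa,a}(x,y)f(x)\,d\mu_{\kappa,a}(x),\qquad B_{\kappa,a}(0,y)=1 .
\]

Gorbachev, Ivanov, and Tikhonov \cite{GIT16,GIT} raised the problem of finding all parameters for which
\begin{equation}\label{one}
\|B_{\kappa,a}\|_\infty=\sup_{x,y\in\mathbb{R}^d}|B_{\kappa,a}(x,y)|=1 .
\end{equation}
For such parameters the Hausdorff--Young inequality holds with constant $1$, and the generalized translations are contractions in $L^2$. The following is known.

\smallbreak
\textbullet\ \ Equality \eqref{one} holds for $a=2$ \cite{Ro}.

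\smallbreak
\textbullet\ \ It holds for $\frac2a\in\mathbb{N}$ if $d\ge2$, or if $d=1$ and $\kk\ge\frac12$. This is \cite[Theorem 1.1]{GIT}; the case $a=1$ goes back to \cite{SKO}, and the case $d\ge2$ to Constales, De Bie, and Lian \cite{CBL}.

\smallbreak
\textbullet\ \ It fails for all $a\in(1,2)\cup(2,\infty)$, and also for $d=1$, $0<a\le1$, $\kk=\frac12-\frac a4$ \cite[Theorem 1.2]{GIT}.

\smallbreak
Thus the open range is $0<a\le1$. In this range Taira and Tamori \cite{TT} proved, by the stationary phase method, that for $d\ge2$ the kernel is bounded by some constant depending on the parameters. Special cases with $d=2$ were treated by De Bie, Lian, and Maes \cite{BLM}. Our main result gives the exact constant with no arithmetic condition on $a$.

\begin{theorem}\label{main}
Let $0<a\le1$. Equality \eqref{one} holds in each of the following cases:

\smallbreak
\textbullet\ \ $d\ge3$ and $\kk\ge0$;

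\smallbreak
\textbullet\ \ $d=2$ and $\kk\ge1/(2\lfloor1/a\rfloor)$;

\smallbreak
\textbullet\ \ $d=1$ and $\kk\ge1/2$.
\end{theorem}

Together with the results listed above, this solves the problem in all dimensions $d\ge3$.

\begin{corollary}
Let $d+2\kk\ge3$. Then \eqref{one} holds if and only if $0<a\le1$ or $a=2$.
\end{corollary}

For $\frac2a\in\mathbb{N}$, the bound comes from writing the kernel as the Fourier transform of a probability measure. For other $a$ one meets signed measures. We compare the kernel with the two-dimensional kernel through a Volterra equation, and we replace positivity by a continuous version of a Lebedev--Milin inequality from the theory of univalent functions.

In dimension one, the set of parameters satisfying \eqref{one} is described by a threshold. The problem of finding it was posed in \cite[Section 4]{GIT} for $\frac2a\in\mathbb{N}$.

\begin{theorem}\label{line}
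Let $d=1$ and $0<a\le1$. There is $\kappa_0(a)\in\bigl(\frac12-\frac a4,\frac12\bigr)$ such that \eqref{one} holds if and only if $\kk\ge\kappa_0(a)$. Moreover, $\kappa_0(a)=\frac12-\frac a6+o(a)$ as $a\to0$.
\end{theorem}

We turn to negative results. The first one shows that $d=2$ is the only dimension in which the condition $\frac2a\in\mathbb{N}$ cannot be removed from \cite[Theorem 1.1]{GIT}.

\begin{theorem}\label{plane}
Let $d=2$, $0<a<1$, and $\frac2a\notin\mathbb{N}$. There is $c(a)>0$ such that $\|B_{\kappa,a}\|_\infty>1$ for every root system and every $\kappa$ with $0\le\kk<c(a)$. In particular, for $d=2$ and $\kappa\equiv0$, equality \eqref{one} holds if and only if $\frac2a\in\mathbb{N}$.
\end{theorem}

The second one decides whether the norm is finite for $1<a<2$. Put
\[
\kappa_*=\max_{x\ne0}\ \frac12\sum_{\alpha\in\Omega,\ \langle\alpha,x\rangle=0}\kappa(\alpha).
\]

\begin{theorem}\label{bounded}
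Let $d\ge2$ and $0<a<2$. The kernel $B_{\kappa,a}$ is bounded if and only if
\[
a\,(d-2+2\kappa_*)\le d-2+2\kk .
\]
\end{theorem}

Unbounded kernels with $\kappa\equiv0$, $a=4$, and even $d\ge4$ were found in \cite{BLM}. Taira \cite{Ta} proved closely related results for the Schr\"odinger equation on cones over spheres.

Three questions remain open. We do not decide \eqref{one} for $d=2$, $a<1$, $\frac2a\notin\mathbb{N}$, and $c(a)\le\kk<1/(2\lfloor1/a\rfloor)$. We have no closed formula for $\kappa_0(a)$. Finally, we give no criterion for boundedness when $d\ge2$, $a>2$, and $\kappa\not\equiv0$.

Section~\ref{sec2} deals with the one-dimensional case. In Section~\ref{sec3} we obtain three estimates of the multivariate kernel, suited to small, intermediate, and large arguments. They are combined in Section~\ref{sec4} to prove Theorem~\ref{main} for $d\ge2$. Theorems~\ref{plane} and~\ref{bounded} are proved in Section~\ref{sec5}.

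\section{The one-dimensional case}\label{sec2}

\subsection{Bessel functions and the Laplace transform}
In all dimensions we write
\[
w=R\,(|x||y|)^{1/R},\qquad i^\nu=e^{i\pi\nu/2},\qquad j_\nu(w)=\Gamma(\nu+1)(2/w)^\nu J_\nu(w).
\]
By Poisson's integral, $|j_\nu(w)|<1$ for $w>0$ and $\nu>-1/2$. For $\nu>0$ and $0<s\le1$, the function $J_\nu(\nu s)$ is positive, increases in $s$, and decreases in $\nu$ \cite[8.5]{Wa}. Hence
\begin{equation}\label{mono}
0\le J_\beta(w)\le J_\nu(w),\qquad 0<w\le\nu\le\beta .
\end{equation}
We also use Landau's bounds \cite{La}
\begin{equation}\label{landau}
|J_\nu(w)|\le\min\bigl(0.675\,\nu^{-1/3},\,0.786\,w^{-1/3}\bigr),\qquad \nu,w>0 .
\end{equation}

For $\beta>0$ and a continuous function $f$ on $[0,\infty)$ of at most exponential growth, put
\[
\mathcal{L}_\beta f(z)=\frac{i^{-\beta}}{\Gamma(\beta)}\int_0^\infty e^{izw}w^{\beta-1}f(w)\,dw,
\]
where $\Im z$ is large. This transform is injective, and $(\mathcal{L}_\beta f)'=-\beta\mathcal{L}_{\beta+1}f$. The convolution theorem takes the form
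\begin{equation}\label{conv}
\mathcal{L}_\beta f\cdot\mathcal{L}_{\nu}g=\mathcal{L}_{\beta+\nu}F,\quad
F(w)=\frac{\Gamma(\beta+\nu)}{\Gamma(\beta)\Gamma(\nu)}\int_0^1f(ws)\,g(w(1-s))\,s^{\beta-1}(1-s)^{\nu-1}\,ds .
\end{equation}
In particular, $\|F\|_\infty\le\|f\|_\infty\|g\|_\infty$. We parametrize the upper half-plane by $z=\cosh u$, where $\Re u>0$ and $0<\Im u<\pi$. Then \cite[13.2]{Wa}
\begin{equation}\label{lap}
\int_0^\infty e^{izw}J_\nu(w)\,dw=\frac{i^{\nu+1}e^{-\nu u}}{\sinh u}\quad(\nu>-1),\qquad
\int_0^\infty e^{izw}J_\nu(w)\,\frac{dw}{w}=\frac{i^{\nu}e^{-\nu u}}{\nu}\quad(\nu>0).
\end{equation}

\subsection{Proof of Theorem~\ref{line}}
This theorem contains the case $d=1$ of Theorem~\ref{main}. For other properties of the one-dimensional transform with general $a$, see \cite{Iv}.

Here $R\ge2$ and $\kk=\frac12+\frac{a\lambda}{2}$. By \cite[Section 5]{SKO}, the kernel equals
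\[
e_\lambda^\pm(w)=\Gamma(\lambda+1)(2/w)^\lambda\bigl(J_\lambda(w)\pm i^{-R}J_{\lambda+R}(w)\bigr),
\]
where $\pm$ is the sign of $xy$. Let $N(\lambda)=\max_\pm\|e_\lambda^\pm\|_\infty\ge1$. From \eqref{lap},
\[
\mathcal{L}_{\lambda+1}e_\lambda^\pm=(2e^{-u})^\lambda\,\frac{1\pm e^{-Ru}}{\sinh u},\qquad \mathcal{L}_\beta j_\beta=(2e^{-u})^\beta\quad(\beta>0).
\]
So \eqref{conv} gives $N(\lambda+\beta)\le N(\lambda)$. The function $N$ is lower semicontinuous, being a supremum of continuous functions, and $N(-1/2)>1$ by \cite[Theorem 1.2]{GIT}. Thus the set $\{N=1\}$, if nonempty, is a half-line $[\lambda_0,\infty)$ with $\lambda_0>-1/2$.

To see that this set contains a negative number, put
\[
m_\lambda(w)=\Gamma(\lambda+1)(2/w)^\lambda\bigl(|J_\lambda(w)|+|J_{\lambda+R}(w)|\bigr)\ge|e_\lambda^\pm(w)| .
\]
If $0<w\le\lambda+2$ and $J_\lambda(w)\ge0$, then \eqref{mono} and the relation $J_\lambda+J_{\lambda+2}=\frac{2(\lambda+1)}{w}J_{\lambda+1}$ give
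\begin{equation}\label{small1}
m_\lambda(w)\le j_{\lambda+1}(w)<1 .
\end{equation}
This applies to $0<w\le1$ when $-1/2\le\lambda\le0$, and to $0<w\le2$ when $\lambda=0$. For $w\ge2$ we have $|J_0(w)|\le0.41$, and $|J_R(w)|\le0.54$ by \eqref{landau}. Hence $m_0(w)<1$ for all $w>0$. The function $m_\lambda(w)$ is continuous and tends to $0$ as $w\to\infty$, uniformly in $\lambda\in[-1/4,0]$. Therefore $\sup_{w\ge1}m_\lambda(w)<1$ for negative $\lambda$ close to $0$. Together with \eqref{small1}, this shows that $\lambda_0<0$.

Finally, fix $\lambda$ and let $R\to\infty$. If $-1/3<\lambda<0$, then \eqref{landau} gives
\[
w^{-\lambda}|J_{\lambda+R}(w)|\le(\lambda+R)^{-\lambda-1/3}\to0,
\]
while $\sup_{w\ge1}|j_\lambda(w)|<1$. In view of \eqref{small1}, $N(\lambda)=1$ for large $R$. If $-1/2<\lambda<-1/3$, take $w=\lambda+R$. Since $J_\nu(\nu)\sim c\,\nu^{-1/3}$ with $c>0$ \cite[8.2]{Wa}, we get $N(\lambda)\to\infty$. Hence $\lambda_0\to-1/3$, which is the stated asymptotic formula.\qed

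\section{The kernel in the multivariate case}\label{sec3}

From now on $d\ge2$, so $\eta\ge0$. For $\tau=\cos\theta$, $0\le\theta\le\pi$, let
\begin{equation}\label{psi}
\Psi(w)=\Psi_{R,\eta}(w,\tau)=\Gamma(\lambda+1)\Bigl(\frac2w\Bigr)^{\lambda}\sum_{j=0}^\infty i^{-Rj}\,\frac{\eta+j}{\eta}\,C_j^\eta(\tau)J_{\lambda+Rj}(w),
\end{equation}
where $C_j^\eta$ are the Gegenbauer polynomials. For $\eta=0$ this is understood as the limit
\[
h(w)=\Psi_{R,0}(w,\tau)=J_0(w)+2\sum_{j=1}^\infty i^{-Rj}J_{Rj}(w)\cos j\theta .
\]
We have
\begin{equation}\label{cj}
\Bigl|\frac{\eta+j}{\eta}\,C_j^\eta(\tau)\Bigr|\le c_j(\eta),\qquad c_0(\eta)=1,\quad c_j(\eta)=\frac{2(\eta+j)(2\eta+1)_{j-1}}{j!}\quad(j\ge1).
\end{equation}
Since $|j_\nu|\le1$, it follows that $\Psi$ is continuous in $(R,\eta,w,\tau)$ and that its Laplace transforms can be computed termwise. We will use the generating functions
\begin{equation}\label{gen}
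\sum_{j=0}^\infty C_j^\eta(\tau)\rho^j=\frac{1}{(1-2\rho\tau+\rho^2)^{\eta}},\quad
\mathcal{P}(\rho,\tau):=\sum_{j=0}^\infty\frac{\eta+j}{\eta}\,C_j^\eta(\tau)\rho^j=\frac{1-\rho^2}{(1-2\rho\tau+\rho^2)^{\eta+1}} .
\end{equation}

Write $x=|x|x'$ and $y=|y|y'$. By \cite[Sections 4, 5]{SKO} (see also \cite[Section 4]{GIT}),
\begin{equation}\label{rep}
B_{\kappa,a}(x,y)=\int\Psi_{R,\eta}(w,\langle x',\xi\rangle)\,d\mu^\kappa_{y'}(\xi).
\end{equation}
Here $\mu^\kappa_{y'}$ is R\"osler's probability measure \cite{Ro}, which represents the Dunkl intertwining operator $V_\kappa$ and is supported in the unit ball. Thus \eqref{one} follows from the inequality $|\Psi_{R,\eta}|\le1$.

\subsection{Small arguments}

\begin{lemma}\label{small}
If $R\ge2$, $\eta\ge0$, and $0\le w\le\lambda+2$, then $|\Psi(w)|\le1$.
\end{lemma}

\begin{proof}
On $(0,\lambda+2]$ the function $J_{\lambda+2}$ is positive and increasing. Hence on this interval
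\[
J_{\lambda+1}=J_{\lambda+2}'+\frac{\lambda+2}{w}J_{\lambda+2}\ge J_{\lambda+2},\qquad J_\lambda=\frac{2(\lambda+1)}{w}J_{\lambda+1}-J_{\lambda+2}\ge0 .
\]
The coefficients $c_j(\eta)$ do not decrease with $\eta$, and $\eta\le\lambda/2$. By \eqref{cj} and \eqref{mono},
\[
|\Psi(w)|\le\Gamma(\lambda+1)\Bigl(\frac2w\Bigr)^\lambda\sum_{j=0}^\infty c_j(\lambda/2)J_{\lambda+2j}(w)=1 .
\]
The last equality is Neumann's expansion of $(w/2)^\lambda$ \cite[5.2]{Wa}.
\end{proof}

\subsection{Three identities}
The function
\[
P(z)=P_R(z,\tau)=2^{1-R}(\cosh Ru-\tau),\qquad z=\cosh u,\quad|\Im u|<\pi,
\]
is holomorphic in $\mathbb{C}\setminus(-\infty,-1]$. Formulas \eqref{lap} and \eqref{gen} give, for $\eta>0$,
\begin{equation}\label{LP}
\mathcal{L}_\lambda\Psi=P^{-\eta},\qquad \mathcal{L}_1h=\frac{P'}{RP},\qquad
\mathcal{L}_{\lambda+1}\Psi=\frac{(2e^{-u})^\lambda}{\sinh u}\,\mathcal{P}(e^{-Ru},\tau),
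\end{equation}
with the branch $P^{-\eta}\sim z^{-\lambda}$ at infinity. The last formula is due to \cite{CBL}. Part (ii) of the next lemma extends the factorization used there for integer $R$; see also \cite[Section 4.2]{GIT}.

\begin{lemma}\label{ident}
Let $\eta,\eta_1,\eta_2>0$ and $n\in\mathbb{N}$. Norms are taken over all $w$ and $\tau$. Then

\smallbreak
\textup{(i)} \ $\|\Psi_{R,\eta_1+\eta_2}\|_\infty\le\|\Psi_{R,\eta_1}\|_\infty\|\Psi_{R,\eta_2}\|_\infty$;

\smallbreak
\textup{(ii)} \ $\|\Psi_{nR,\eta}\|_\infty\le\|\Psi_{R,n\eta}\|_\infty$;

\smallbreak
\textup{(iii)} \ $\Psi(w)=\lambda\int_0^1\Psi(ws)\,h(w(1-s))\,s^{\lambda-1}\,ds$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{LP} and \eqref{conv}. So does (iii), because differentiation of the first formula in \eqref{LP} gives $\mathcal{L}_{\lambda+1}\Psi=\mathcal{L}_\lambda\Psi\cdot\mathcal{L}_1h$.

To prove (ii), put $\tau_k=\cos\frac{\theta+2\pi k}{n}$ and $Y=\cosh Ru$. Factoring the Chebyshev polynomial, we get $\cosh nRu-\tau=2^{n-1}\prod_{k=1}^n(Y-\tau_k)$. Let $D$ be the probability measure on the simplex $\{s_k\ge0,\ s_1+\dots+s_n=1\}$ with density proportional to $\prod s_k^{\eta-1}$. Dirichlet's integral gives, for $|Y|>1$,
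\[
\prod_{k=1}^n(1-\tau_k/Y)^{-\eta}=\int\Bigl(1-Y^{-1}\sum_k s_k\tau_k\Bigr)^{-n\eta}dD(s).
\]
In other words, $P_{nR}(z,\tau)^{-\eta}=\int P_R\bigl(z,\sum s_k\tau_k\bigr)^{-n\eta}\,dD(s)$. By \eqref{LP}, this means that $\Psi_{nR,\eta}(w,\tau)=\int\Psi_{R,n\eta}\bigl(w,\sum s_k\tau_k\bigr)\,dD(s)$.
\end{proof}

\subsection{An inequality of Lebedev--Milin type}
As we will see, the inequality $|h|\le1$ can fail when $R\notin\mathbb{N}$. The next lemma shows that an averaged form of it suffices. Its statement and proof are modelled on the Lebedev--Milin inequalities for the coefficients of the exponential of a power series \cite[Chapter 5]{Du}. Put
\[
I(t)=\int_0^t\bigl(1-|h(s)|^2\bigr)\,\frac{ds}{s}.
\]

\begin{lemma}\label{LM}
Let $R\ge2$ and $\lambda\ge1$. If $I(t)\ge0$ for $0\le t\le w$, then $|\Psi(w)|\le1$.
\end{lemma}

\begin{proof}
Let $q=1-|h|^2$, so that $q(t)=O(t^2)$ as $t\to0$. Put
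\[
M(t)=\lambda\int_0^1|\Psi(ts)|^2s^{\lambda-1}\,ds,\qquad Q(t)=\lambda\int_0^1q(ts)(1-s)^{\lambda-1}\,ds .
\]
By Lemma~\ref{ident}(iii) and the Cauchy--Schwarz inequality, $|\Psi|^2\le(1-Q)M$. Hence $tM'=\lambda(|\Psi|^2-M)\le-\lambda QM$. Since $M>0$, $M(0)=1$, and $1-Q\le e^{-Q}$, we obtain
\[
|\Psi(w)|^2\le\exp\Bigl(-Q(w)-\lambda\int_0^wQ(t)\,\frac{dt}{t}\Bigr).
\]
Integration by parts gives
\[
\int_0^wQ(t)\,\frac{dt}{t}=\lambda\int_0^1I(ws)(1-s)^{\lambda-1}\,ds=\int_0^1q(ws)(1-s)^\lambda\,\frac{ds}{s}.
\]
Therefore
\[
|\Psi(w)|^2\le\exp\Bigl(-\lambda\int_0^1q(ws)(1-s)^{\lambda-1}\,\frac{ds}{s}\Bigr).
\]
The last integral equals $I(w)$ if $\lambda=1$, and $(\lambda-1)\int_0^1I(ws)(1-s)^{\lambda-2}\,ds$ if $\lambda>1$.
\end{proof}

To estimate $I(t)$ we use the classical splitting of a plane wave on a flat cone into geometric and diffracted waves; see, e.g., \cite{Fo}. Let $R>1$. For $\beta\notin2\pi\mathbb{Z}$, let $\omega_\beta$ be the image of the measure
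\[
\frac{R}{2\pi}\,\frac{\sin\beta}{\cosh Rv-\cos\beta}\,dv=\frac R\pi\sum_{j=1}^\infty e^{-jRv}\sin j\beta\,dv,\qquad v>0,
\]
under the map $v\mapsto-\cosh v$. It is odd and $2\pi$-periodic in $\beta$. For $0<\beta<\pi$ it is positive, and
\begin{equation}\label{moments}
\int d\omega_\beta=\frac{\pi-\beta}{2\pi},\qquad
\int(-1-y)\,d\omega_\beta(y)=\frac1\pi\sum_{j=1}^\infty\frac{\sin j\beta}{j(j^2R^2-1)}\le\frac{\zeta(3)}{\pi(R^2-1)} .
\end{equation}

\begin{lemma}\label{sigma}
Let $R>1$, $0<\theta<\pi$, and $\pi R\pm\theta\notin2\pi\mathbb{Z}$. Then $Rh(t)=\int e^{-itx}\,d\sigma(x)$ for $t\ge0$, where
\[
\sigma=\sum_{k\in\mathbb{Z}:\ |\theta+2\pi k|<\pi R}\delta_{\cos\frac{\theta+2\pi k}{R}}-\omega_{\pi R+\theta}-\omega_{\pi R-\theta}.
\]
Moreover, $\int d\sigma=R$ and $\int x\,d\sigma(x)=0$.
\end{lemma}

\begin{proof}
The atoms of $\sigma$ are the zeros of $P$, and these zeros are simple. We have $P'/P=O(|z|^{-1})$ at infinity and $P'/P=O(|z+1|^{-1/2})$ at $-1$. On the upper side of the cut, $u=v+i\pi$ and
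\[
\Im\frac{d}{dv}\log P=\frac R2\sum_\pm\Im\coth\frac{Rv+i(\pi R\pm\theta)}{2}=-\frac R2\sum_\pm\frac{\sin(\pi R\pm\theta)}{\cosh Rv-\cos(\pi R\pm\theta)} .
\]
Cauchy's formula therefore gives $P'(z)/P(z)=\int(z-x)^{-1}\,d\sigma(x)$. The right-hand side is the $\mathcal{L}_1$-transform of $\int e^{-itx}\,d\sigma(x)$, so the first claim follows from \eqref{LP}. The other two follow from $h(0)=1$ and $h'(0)=0$.
\end{proof}

\subsection{Large arguments}
Let $\eta>0$ and $b>0$. In Schl\"afli's integral \cite[6.2]{Wa}
\[
J_\nu(w)=\frac1{2\pi i}\int_{\infty-\pi i}^{\infty+\pi i}e^{w\sinh u-\nu u}\,du,\qquad \nu,w>0,
\]
the contour can be moved to the boundary $\mathcal{C}_b$ of the half-strip $\Re u>b$, $|\Im u|<\pi/2$. Summing the series \eqref{psi}, we obtain
\begin{equation}\label{schl}
\Psi(w)=\frac{\Gamma(\lambda+1)}{2\pi i}\Bigl(\frac2w\Bigr)^\lambda\int_{\mathcal{C}_b}e^{w\sinh u-\lambda u}\,\mathcal{P}\bigl(e^{-R(u+i\pi/2)},\tau\bigr)\,du .
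\end{equation}
On the two horizontal rays $|e^{w\sinh u}|=1$. On the vertical side we write $u=b+i(\xi-\pi/2)$, $0\le\xi\le\pi$, and then $|e^{w\sinh u}|=e^{w\sinh b\sin\xi}$.

\begin{lemma}\label{large}
Let $k=R/2\ge1$, $p=2\eta\ge1$, and $A,w>0$. Define $b$ by $w\sinh b=A$, and put $q=e^{-Rb}$. Then
\[
|\Psi(w)|\le\frac{\Gamma(kp+1)}{(kA)^p}\Bigl(\frac2w\Bigr)^{(k-1)p}\cdot\frac1k\Bigl(\frac{\overline W}{4}+\frac1\pi\Bigr),
\]
where
\[
\overline W=\frac1{2\pi}\int_{-\pi}^{\pi}W(\psi)\,\Pi_q(\psi-\theta)\,d\psi,\qquad
W(\psi)=\sum_{l\in\mathbb{Z}:\ |\psi+2\pi l|<\pi R}e^{A|\sin\frac{\psi+2\pi l}{R}|},
\]
and $\Pi_q(\psi)=(1-q^2)|1-qe^{i\psi}|^{-2}$ is the Poisson kernel.
\end{lemma}

\begin{proof}
Let $|\rho|<1$ and $r_\pm=|1-\rho e^{\pm i\theta}|^{-1}$. The identity
\begin{equation}\label{half}
\frac{1-\rho^2}{1-2\rho\cos\theta+\rho^2}=\frac12\sum_\pm\frac{1+\rho e^{\pm i\theta}}{1-\rho e^{\pm i\theta}}
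\end{equation}
and the inequality of the weighted means give
\[
|\mathcal{P}(\rho,\tau)|\le\frac{1+|\rho|}{2}\,(r_++r_-)(r_+r_-)^{p/2}\le\frac{1+|\rho|}{2}\,\bigl(r_+^{p+1}+r_-^{p+1}\bigr).
\]
Put $Z=e^{-\lambda b}(1-q)^{-p}=(2\sinh kb)^{-p}$. Each ray contributes to the integral in \eqref{schl} at most
\[
\int_b^\infty e^{-\lambda v}\,\frac{1+e^{-Rv}}{(1-e^{-Rv})^{p+1}}\,dv=\frac Z\lambda\le\frac Zk .
\]
On the vertical side $\rho=qe^{-iR\xi}$ and $r_\pm^{p+1}\le(1-q)^{1-p}r_\pm^2$. So this side contributes at most
\[
\frac Z2\int_0^\pi e^{A\sin\xi}\bigl(\Pi_q(R\xi-\theta)+\Pi_q(R\xi+\theta)\bigr)\,d\xi
=\frac Z2\int_{-\pi}^\pi e^{A|\sin\xi|}\,\Pi_q(R\xi-\theta)\,d\xi=\frac{\pi Z\overline W}{2k}.
\]
It remains to note that $\sinh kb\ge k\sinh b$, whence $Z\le(2kA/w)^{-p}$.
\end{proof}

\section{Proof of Theorem~\ref{main} in the multivariate case}\label{sec4}

\begin{proposition}\label{core}
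If $2\le R\le4$ and $1/2\le\eta\le1$, then $|\Psi_{R,\eta}(w,\tau)|\le1$ for all $w\ge0$ and $\tau\in[-1,1]$.
\end{proposition}

Let us first derive the theorem. Every $\eta\ge1/2$ is a sum of numbers from $[1/2,1]$, so Lemma~\ref{ident}(i) extends the proposition to all $\eta\ge1/2$. Now let $R\ge2$ be arbitrary and $n=\lfloor R/2\rfloor=\lfloor1/a\rfloor$. Then $2\le R/n<4$, and the hypotheses of Theorem~\ref{main} with $d\ge2$ give $n\eta\ge1/2$. By \eqref{rep} and Lemma~\ref{ident}(ii),
\[
\|B_{\kappa,a}\|_\infty\le\|\Psi_{R,\eta}\|_\infty\le\|\Psi_{R/n,n\eta}\|_\infty\le1 .
\]

The rest of this section proves Proposition~\ref{core}. As in Lemma~\ref{large}, we put $k=R/2$ and $p=2\eta\in[1,2]$. Note that $\lambda=kp\ge1$.

\subsection{The case $3\le R\le4$}
By Lemma~\ref{small} we may assume that $w\ge\lambda+2$. We apply Lemma~\ref{large} with $A=8/5$.

The points $(\psi+2\pi l)/R$ have spacing $2\pi/R\ge\pi/2$, so each of the intervals $(-\pi,0)$ and $[0,\pi)$ contains at most two of them. The sum of $|\sin\xi|$ over the points $\xi$ in one interval is at most $2\cos(\pi/R)$, because $\sin\xi+\sin(\xi+2\pi/R)\le2\cos(\pi/R)$ and $1\le2\cos(\pi/R)$. Since
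\begin{equation}\label{chord}
e^{As}\le1+(e^A-1)s,\qquad 0\le s\le1,
\end{equation}
we get $W\le4+4(e^A-1)\cos\frac{\pi}{2k}$. Bounding the cosine by its tangent at $\pi/4$ gives $\frac1k\cos\frac\pi{2k}\le\frac{\sqrt2}{4\pi}\bigl(1+\frac\pi4\bigr)^2<0.36$. Hence
\[
\frac1k\Bigl(\frac{\overline W}{4}+\frac1\pi\Bigr)\le\frac23\Bigl(1+\frac1\pi\Bigr)+0.36\,(e^{8/5}-1)<2.31,
\]
and so
\[
|\Psi(w)|\le2.31\,T(k,p),\qquad T(k,p)=\Gamma(kp+1)\Bigl(\frac{5}{8k}\Bigr)^{p}\Bigl(\frac{2}{kp+2}\Bigr)^{(k-1)p}.
\]

The function $\log T$ is convex in each variable on $[3/2,2]\times[1,2]$. Indeed, take $\lambda=kp\le4$ as the variable and use $(\log\Gamma)''(\lambda+1)\ge\frac1{\lambda+1}\ge\frac1{\lambda+2}+\frac1{(\lambda+2)^2}$. The second derivative for fixed $k$ is at least
\[
\frac1{\lambda+2}-\frac{k-1}{k}\,\frac{\lambda+4}{(\lambda+2)^2}\ge0,
\]
and for fixed $p$ it is at least $\frac{p}{\lambda^2}-\frac{p+1}{(\lambda+2)^2}\ge0$. The values at the corners are
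\[
T(\tfrac32,1)=0.418\ldots,\qquad T(\tfrac32,2)=\tfrac5{12},\qquad T(2,1)=\tfrac5{16},\qquad T(2,2)=\tfrac{25}{96}.
\]
Therefore $|\Psi(w)|\le2.31\cdot0.42<1$.

\subsection{The case $2<R<3$: the sign of $I(t)$}
Put
\[
\eps=R-2,\qquad\varphi=\pi\eps,\qquad\delta=\frac\varphi R=\pi-\frac{2\pi}{R}\in\Bigl(0,\frac\pi3\Bigr).
\]
By continuity, we may omit the value $R=2$ and assume that $\theta\notin\{0,\varphi,\pi\}$.

\begin{lemma}\label{energy}
If $\theta>\varphi$, then $I(t)\ge0$ for all $t\ge0$. If $\theta<\varphi$, then $I(t)\ge0$ for $0\le t\le60$.
\end{lemma}

The proof uses the function
\[
\Cin(s)=\int_0^s\frac{1-\cos v}{v}\,dv=\gamma+\log s-\Ci(s),\qquad s>0,
\]
where $\gamma$ is Euler's constant and $\Ci$ is the cosine integral. It is increasing, and its Taylor series gives $\Cin(\sqrt5)>1$ and $\Cin(3)>3/2$. We also need the bounds
\begin{equation}\label{cin}
g(s):=\gamma+\log s-\frac1s\ \le\ \Cin(s)\ \le\ \min\bigl(0.7s,\ \log(1+2s)\bigr).
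\end{equation}
The lower bound follows from $|\Ci(s)|\le\bigl|\int_0^\infty e^{-v}(s+iv)^{-1}dv\bigr|\le1/s$. For $s\le2$ we have $\Cin(s)\le s^2/4\le\log(1+2s)$. The minimum of $\Ci$ on $[2,\infty)$ is $\Ci(3\pi/2)=-0.198\ldots$. So for $s\ge2$ we have $-\Ci(s)\le v:=\min(1/5,1/s)$, and $e^{\Cin(s)}\le se^{\gamma+v}\le s(2+v)\le1+2s$. Finally, $s^2/4\le0.7s$ for $s\le2.8$, and $\log(1+2s)\le0.7s$ for $s\ge2.8$.

\begin{proof}[Proof of Lemma~\ref{energy}]
Lemma~\ref{small} with $\eta=0$ shows that $|h|\le1$ on $[0,2]$. So let $t\ge2$, and put $L(r)=\Cin(t|r|)$. By Lemma~\ref{sigma},
\[
\mathcal{E}:=\frac{R^2}{2}\,I(t)=\frac12\iint L(x-y)\,d\sigma(x)\,d\sigma(y).
\]
Since $0\le\Cin'(s)\le2/s$, we have
\begin{equation}\label{grow}
L(r')\le L(r)+2\log^+(r'/r),\qquad r,r'>0 .
\end{equation}
The atoms of $\sigma$ are
\[
x_0=\cos\frac\theta R,\qquad x_1=\cos\frac{2\pi-\theta}{R},\qquad\text{and, only if }\theta<\varphi,\quad x_2=\cos\frac{2\pi+\theta}{R}.
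\]
They satisfy
\begin{equation}\label{gaps}
\begin{gathered}
x_0-x_1=2\sin\frac\pi R\,\sin\frac{\pi-\theta}{R},\qquad x_1-x_2=2\sin\delta\,\sin\frac\theta R,\\
x_0-x_2=2\sin\frac\pi R\,\sin\frac{\pi+\theta}{R}\ge2\sin^2\frac\pi R\ge\frac32 .
\end{gathered}
\end{equation}
The continuous part of $\sigma$ is $\sigma_c=-\omega_{\varphi+\theta}-\omega_{\varphi-\theta}$. Its density in the variable $v$ is
\begin{equation}\label{dens}
\frac R\pi\,\frac{\sin\varphi\,(\cos\varphi-\cos\theta\cosh Rv)}{(\cosh Rv-\cos(\varphi+\theta))(\cosh Rv-\cos(\varphi-\theta))}.
\end{equation}

Suppose that $\sigma_c=\nu_+-\nu_-$, where $\nu_\pm$ are nonnegative measures on $(-\infty,-1)$ with masses $m_\pm\le1$ and finite first moments. Let $x_*$ be the smallest atom and $U(x)=\int L(x-y)\,d\sigma_c(y)$. We expand $\mathcal{E}$ and drop the nonnegative integrals against $\nu_+\times\nu_+$ and $\nu_-\times\nu_-$. In the mixed term we use $L(y-y')\le L(x_*-y)+L(x_*-y')$ for $y,y'<-1$. Since $m_-\le1$, this gives
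\begin{equation}\label{E}
\mathcal{E}\ge\sum_{j<l}L(x_j-x_l)+\sum_{x_j\ne x_*}U(x_j)-(1+m_+)\int L(x_*-y)\,d\nu_-(y).
\end{equation}
Also, by \eqref{grow} and the monotonicity of $L$,
\begin{equation}\label{U}
U(x)\ge(m_+-m_-)L(x-c)-\frac{2}{x-c}\int(c-y)\,d\nu_-(y),\qquad -1\le c<x .
\end{equation}
We distinguish four cases.

\smallbreak
\textbf{1.} Let $\theta>\varphi$ and $\theta\ge\pi/2$. By \eqref{dens}, $\sigma\ge0$, and so $\mathcal{E}\ge0$.

\smallbreak
\textbf{2.} Let $\varphi<\theta<\pi/2$, so that $R<5/2$. Take $\nu_+=\omega_{\theta-\varphi}$ and $\nu_-=\omega_{\theta+\varphi}$. Then $m_-\le m_+\le1/2$. By \eqref{moments}, the moment $X=\int(-1-y)\,d\nu_-(y)$ satisfies
\[
X\le\frac{\zeta(3)}{3\pi}<0.13,\qquad X\le\frac{\theta+\varphi}{\pi}\sum_{j=1}^\infty\frac1{4j^2-1}=\frac12-m_- .
\]
We have $1+x_0>1.7$, so \eqref{U} with $c=-1$ gives $U(x_0)\ge-1.2X$. Next, $\ell=x_0-x_1\ge2\sin\frac{2\pi}5\sin\frac\pi5=\frac{\sqrt5}{2}$, whence $L(\ell)>1$. Since $1+x_1\le1+\cos\frac{3\pi}{5}<0.7$ and $0.7+r\le1.1e^{r/2}$ for $r\ge0$, inequality \eqref{grow} gives $L(x_1-y)\le L(\ell)+(-1-y)$ for $y<-1$. Now \eqref{E} yields
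\[
\mathcal{E}\ge L(\ell)-1.2X-\frac32\bigl(m_-L(\ell)+X\bigr)\ge\Bigl(\frac14+\frac32X\Bigr)L(\ell)-2.7X\ge\frac14-1.2X>0 .
\]

\smallbreak
\textbf{3.} Let $\pi/2<\theta<\varphi$, so that $R>5/2$ and $\delta>\pi/5$. Take $\nu_+=\omega_{2\pi-\varphi-\theta}$ and $\nu_-=\omega_\beta$, where $\beta=\varphi-\theta<\pi/2$. Then $m_\pm\le1/2$ and $1+m_+=\eps+m_-$. Since $1+x_2=1-\cos(\beta/R)$, we obtain from \eqref{moments}
\[
X:=\int(x_2-y)\,d\nu_-(y)\le\frac{(\pi-\beta)\beta^2}{4\pi R^2}+\frac{\zeta(3)}{\pi(R^2-1)}\le\frac{\pi^2}{200}+\frac{4\zeta(3)}{21\pi}<\frac18 .
\]
By \eqref{gaps}, $\ell=x_1-x_2\ge2\sin\delta\,\sin\frac{\pi-\delta}{4}>0.69$. (This product is log-concave in $\delta$, so it is enough to check $\delta=\pi/5$ and $\delta=\pi/3$.) We apply \eqref{U} with $c=x_2$ to $U(x_0)$ and $U(x_1)$. In the last term of \eqref{E} we use $L(r)\le L(\ell)+2r/(e\ell)$, which follows from \eqref{grow}. The result is
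\[
\mathcal{E}\ge\eps L(x_0-x_2)+\bigl(\eps-(\eps+m_-)m_-\bigr)L(\ell)-\Bigl(\frac43+\frac{2+3/e}{\ell}\Bigr)X .
\]
The coefficient of $L(\ell)$ is nonnegative because $\eps>1/2\ge m_-$. Hence
\[
\mathcal{E}\ge\frac12\Cin(3)-\frac18\Bigl(\frac43+\frac{2+3/e}{0.69}\Bigr)>0.75-0.73>0 .
\]

\smallbreak
\textbf{4.} Let $\theta<\varphi$, $\theta\le\pi/2$, and $2\le t\le60$. By \eqref{dens}, we may take $\nu_+=0$ and $\nu_-=-\sigma_c$. Then $m_-=1-\eps$, and $\int y\,d\nu_-(y)=x_0+x_1+x_2$ by Lemma~\ref{sigma}. Since $x_1+x_2=-2x_0\cos\delta$ and $0<x_0\le1$,
\[
0\le X:=\int\Bigl(\frac{x_1+x_2}{2}-y\Bigr)d\nu_-(y)=x_0\bigl((1+\eps)\cos\delta-1\bigr)\le\eps(1-\eps).
\]
In the last step we used $1-\cos\delta\ge\frac{9\delta^2}{2\pi^2}=\frac{9\eps^2}{2R^2}\ge\frac{\eps^2}{1+\eps}$, which holds since $\delta\le\pi/3$ and $2\le R\le3$.

By \eqref{U} with $c=x_2$, we have $U(x_0)\ge-(1-\eps)L(x_0-x_2)-\frac43X$. Let $\Lambda(s)$ be either of the two concave majorants $0.7s$ and $\log(1+2s)$ in \eqref{cin}. Jensen's inequality gives
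\[
\int\bigl(L(x_1-y)+L(x_2-y)\bigr)\,d\nu_-(y)\le2(1-\eps)\Lambda(t\eps).
\]
By \eqref{gaps}, $x_0-x_1\ge\sqrt3/2$. Thus \eqref{E} and \eqref{cin} imply
\[
\mathcal{E}\ge S_1-(1-\eps)S_2,\qquad S_1=g\Bigl(\frac{\sqrt3\,t}{2}\Bigr)+\eps\,g\Bigl(\frac{3t}{2}\Bigr),\qquad S_2=\frac43\,\eps+2\Lambda(t\eps).
\]
For both choices of $\Lambda$, this lower bound is a concave function of $\log t$. We use $\Lambda(s)=0.7s$ for $2\le t\le4$ and $\Lambda(s)=\log(1+2s)$ for $4\le t\le60$, so only the endpoints need to be checked:
\[
\begin{array}{c|c|c|c|c}
t&\Lambda(s)&S_1\ge&S_2\le&S_1-(1-\eps)S_2\ge\\ \hline
2&0.7s&0.54+1.34\eps&4.14\eps&0.54-2.80\eps+4.14\eps^2\\
4&0.7s&1.53+2.20\eps&6.94\eps&1.53-4.74\eps+6.94\eps^2\\
4&\log(1+2s)&1.53+2.20\eps&0.87+6.67\eps&0.66-3.60\eps+6.67\eps^2\\
60&\log(1+2s)&4.50+5.06\eps&4.10+13.34\eps&0.40-4.18\eps+13.34\eps^2
\end{array}
\]
In the last two rows we used $\log v\le\log c-1+v/c$ with $c=3$ and $c=20$, respectively. All four quadratic polynomials have negative discriminants. Hence $\mathcal{E}>0$.
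\end{proof}

\subsection{The case $2<R<3$: end of the proof}
By Lemmas~\ref{LM} and~\ref{energy}, it remains to consider $\theta<\varphi$ and $w\ge60$. We apply Lemma~\ref{large} with $A=2$, so that $b\le1/30$.

Let $|\psi|\le\pi$. The sum $W(\psi)$ has at most three terms. The absolute values of the sines in it are at most $|\psi|/R$, $(\varphi+|\psi|)/R$, and $(\varphi-|\psi|)/R$, and the third term occurs only if $|\psi|<\varphi$. Their sum is at most
\[
3\delta+\frac2R\max(|\psi|-\varphi,0)\le3\delta+\frac2R\operatorname{dist}(\psi-\theta,2\pi\mathbb{Z}).
\]
The kernel $\frac1{2\pi}\Pi_q$ is the periodization of the Cauchy density with scale $Rb$. Hence the mean of the last term with respect to $\frac1{2\pi}\Pi_q(\psi-\theta)\,d\psi$ is at most
\[
2\int_{\mathbb{R}}\min\Bigl(|v|,\frac\pi2\Bigr)\frac{b\,dv}{\pi(b^2+v^2)}=\frac4\pi\int_0^{\pi/2}\arctan\frac bv\,dv\le\frac{4}{30\pi}\Bigl(1+\frac12\log(1+225\pi^2)\Bigr)<0.21 .
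\]
Put $s=\delta/\pi=1-1/k$. By \eqref{chord},
\[
\frac{\overline W}{4}+\frac1\pi\le\frac{3+(e^2-1)(3\pi s+0.21)}{4}+\frac1\pi\le1.42+15.2s .
\]
The function $\Gamma(kp+1)(2k)^{-p}30^{-(k-1)p}$ is log-convex in $p$. Its values at $p=1$ and $p=2$ are at most $\frac12\,30^{1-k}$, because $\Gamma(k)\le1$ and $\Gamma(2k)\le4^{k-1}$ for $1\le k\le3/2$. Finally, $k-1\ge s$, $1/k\le e^{-s}$, and $\log30>3.4$. Lemma~\ref{large} now gives
\[
|\Psi(w)|\le(0.71+7.6s)\,e^{-4.4s}.
\]
The right-hand side is largest at $s=0.133\ldots$, where it is less than $0.96$. This proves Proposition~\ref{core} and Theorem~\ref{main}.\qed

\section{Parameters for which the norm exceeds one}\label{sec5}

\subsection{The case $d=2$ and small $\kk$}

\begin{proof}[Proof of Theorem~\ref{plane}]
Let $n(\theta)$ be the number of atoms of $\sigma$ in Lemma~\ref{sigma}. Its mean over $\theta\in(0,\pi)$ equals $R\notin\mathbb{N}$. So we can fix $\theta$ that satisfies the hypotheses of that lemma and has $n(\theta)>R$. The Fourier transform of the continuous part of $\sigma$ tends to zero at infinity. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large $t$ for which $e^{-itx}$ is as close to $1$ as we wish at all the atoms $x$. Hence $|h(w_0)|>1$ for some $w_0$.

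Fix $x,y\in\mathbb{R}^2$ with $w=w_0$ and $\langle x',y'\rangle=\cos\theta$. On linear functions the intertwining relation gives
\[
V_\kappa\langle v,\cdot\,\rangle=\langle(\mathrm{Id}+S)^{-1}v,\cdot\,\rangle,\qquad Sv=\sum_{\alpha\in\Omega}\kappa(\alpha)\,\frac{\langle\alpha,v\rangle}{|\alpha|^2}\,\alpha .
\]
Since $0\le S\le2\kk\,\mathrm{Id}$, we obtain
\[
\int|\xi-y'|^2\,d\mu^\kappa_{y'}(\xi)\le2-2\langle(\mathrm{Id}+S)^{-1}y',y'\rangle\le4\kk .
\]
Here $\eta=\kk$. So \eqref{rep} and the continuity of $\Psi$ show that $B_{\kappa,a}(x,y)\to h(w_0)$ as $\kk\to0$, uniformly with respect to the root system. This proves the first claim. The second follows from it and the known results listed in the Introduction.
\end{proof}

\subsection{When the kernel is bounded}
Put $\eta_*=\kappa_*+\frac{d-2}{2}$. The condition in Theorem~\ref{bounded} reads $2\eta_*\le\lambda$. If $\eta_*=0$, then $d=2$ and $\kappa\equiv0$. In this case the condition holds, and the kernel is bounded by Lemma~\ref{sigma} and continuity. So let $\eta_*>0$.

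For unit vectors $x,y$ and $|\rho|<1$, consider the Poisson kernel of the $\kappa$-spherical harmonics,
\[
K(\rho;x,y)=\int\mathcal{P}(\rho,\langle x,\xi\rangle)\,d\mu_y^\kappa(\xi).
\]
Let $\cos\theta_g=\langle x,gy\rangle$ for $g\in G$, and let $D(\rho)$ be the distance from $\rho$ to the set $\{e^{\pm i\theta_g}\colon g\in G\}$. Constants below do not depend on $x$, $y$, or $\rho$.

\begin{lemma}\label{poisson}
We have $|K(\rho;x,y)|\le CD(\rho)^{-2\eta_*-1}$. Moreover, there is a unit vector $y_*$ such that $K(q;y_*,y_*)\asymp(1-q)^{-2\eta_*-1}$ as $q\uparrow1$.
\end{lemma}

\begin{proof}
Let $E(x,y)=\int e^{\langle x,\xi\rangle}\,d\mu_y^\kappa(\xi)$ be the Dunkl kernel. For $0<q<1$,
\begin{equation}\label{KE}
K(q;x,y)=\frac{1-q^2}{(2q)^{\eta+1}\Gamma(\eta+1)}\int_0^\infty t^\eta e^{-t(q+1/q)/2}E(tx,y)\,dt .
\end{equation}
The two-sided heat kernel bounds of Anker, Dziuba\'nski, and Hejna \cite[Section 4]{ADH}, taken on the diagonal, state that
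\[
e^{-t}E(tx,x)\asymp\prod_{\alpha\in\Omega}\bigl(1+\sqrt t\,|\langle\alpha,x\rangle|\bigr)^{-\kappa(\alpha)},\qquad |x|=1,\quad t>0 .
\]
By compactness, there is $c>0$ such that for every unit vector $x$ the roots with $|\langle\alpha,x\rangle|<c$ are orthogonal to a common nonzero vector. So the product is at most $C(1+t)^{\eta_*-\eta}$. This order is attained at any unit vector $y_*$ that realizes the maximum in the definition of $\kappa_*$. By \eqref{KE}, we obtain the second claim and the bound $K(q;x,x)\le C(1-q)^{-2\eta_*-1}$.

The Taylor coefficients of $K$ in $\rho$ are the reproducing kernels of the spaces of $\kappa$-spherical harmonics \cite[Section 5.3]{DX}. By the Cauchy--Schwarz inequality,
\begin{equation}\label{radial}
|K(\rho;x,y)|\le\bigl(K(|\rho|;x,x)K(|\rho|;y,y)\bigr)^{1/2}\le C(1-|\rho|)^{-2\eta_*-1}.
\end{equation}

To replace $1-|\rho|$ by $D(\rho)$, we use the first-order system for the functions $E_g(t)=E(tx,gy)$, as in R\"osler and de Jeu \cite{RJ}. The eigenvalue equation for the Dunkl kernel gives
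\[
tE_g'=t\cos\theta_g\,E_g-\frac12\sum_{\alpha\in\Omega}\kappa(\alpha)\bigl(E_g-E_{s_\alpha g}\bigr).
\]
Put $\Phi_g(\rho)=K(\rho;x,gy)/(1-\rho^2)$. Applying the Laplace transform in \eqref{KE} to this system and continuing analytically, we find that for $|\rho|<1$
\[
\rho\,\Phi_g'=-(\eta+1)\Phi_g+\frac{1-\rho^2}{1-2\rho\cos\theta_g+\rho^2}\Bigl(\frac d2\,\Phi_g+\frac12\sum_{\alpha\in\Omega}\kappa(\alpha)\Phi_{s_\alpha g}\Bigr).
\]
By \eqref{half}, the vector $\Phi=(\Phi_g)_{g\in G}$ satisfies $|\Phi'|\le C|\Phi|/D$ for $1/4\le|\rho|<1$.

The first claim is clear for $|\rho|\le1/2$. For $|\rho|>1/2$, let $r=D(\rho)\le2$ and $\rho_1=(1-r/4)\rho$. The segment $[\rho_1,\rho]$ has length at most $r/4$, and $D\ge3r/4$ on it. By Gronwall's inequality, $|\Phi(\rho)|\le C|\Phi(\rho_1)|$. Also, $1-|\rho_1|\ge r/4$, and therefore $|1-\rho^2|\le|1-\rho_1^2|+r/2\le3|1-\rho_1^2|$. It remains to apply \eqref{radial} to $K(\rho_1;x,gy)$, $g\in G$.
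\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
By \eqref{rep}, formula \eqref{schl} remains true with $B_{\kappa,a}(x,y)$ in place of $\Psi$ and $K(\,\cdot\,;x',y')$ in place of $\mathcal{P}$. Let $w\ge1$ and $b=1/w$. Lemma~\ref{poisson} gives
\[
|B_{\kappa,a}(x,y)|\le\frac{C}{w^{\lambda}}\Bigl(\int_0^\pi\frac{d\xi}{D(e^{-Rb-iR\xi})^{2\eta_*+1}}+\int_b^\infty\frac{e^{-\lambda v}\,dv}{(1-e^{-Rv})^{2\eta_*+1}}\Bigr)\le Cw^{2\eta_*-\lambda},
\]
since $\eta_*>0$ and $D$ is the distance to at most $2|G|$ points of the unit circle. For $w\le1$ the kernel is bounded by \eqref{rep}. Thus the condition $2\eta_*\le\lambda$ is sufficient.

Conversely, suppose that the kernel is bounded. Let $f(w)$ be its value for $y'=y_*$ and $x'=-y_*$. Then $\mathcal{L}_{\lambda+1}f$ is holomorphic in the upper half-plane and is $O((\Im z)^{-\lambda-1})$. By \eqref{rep} and \eqref{LP},
\[
\mathcal{L}_{\lambda+1}f(z)=\frac{(2e^{-u})^\lambda}{\sinh u}\,K(-e^{-Ru};y_*,y_*).
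\]
Since $R>1$, we can take $u=b+i\pi/R$ with $b\downarrow0$. Then $\Im z\asymp b$, while the modulus of the right-hand side is of exact order $b^{-2\eta_*-1}$ by Lemma~\ref{poisson}. Hence $2\eta_*\le\lambda$.
\end{proof}

\begin{remark}
Let $\kappa\equiv0$ and $d\ge3$. By Theorem~\ref{bounded}, the kernel is unbounded for $1<a<2$. It is also unbounded for $a>2$. Indeed, $P_R(1,1)=0$ and $\eta>\lambda$, so $P_R(z,1)^{-\eta}$ is not $O((\Im z)^{-\lambda})$ near $z=1$; cf.\ \cite{BLM,Ta}. Thus in this case the norm equals $1$ for $a\in(0,1]\cup\{2\}$ and is infinite for all other $a$.
\end{remark}

\end{document}
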